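\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\ip}[2]{\langle\langle #1,#2\rangle\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{kl}{Key Lemma}

\begin{document}

\title[Variation of Bergman kernels]{Variation of Bergman kernels without the $\dbar$-Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xu Wang's second order variational formula for the Bergman kernels of a smooth family of strongly pseudoconvex domains. The proof includes the smoothness of the kernels in the parameter and up to the boundary. It uses neither the $\dbar$-Neumann problem nor a Green operator.
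\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to simplify the proof of a formula of Xu Wang. Maitani--Yamaguchi \cite{MY04} and Berndtsson \cite{Bern06} showed that the logarithm of the fibrewise Bergman kernel of a pseudoconvex domain is plurisubharmonic on the diagonal. For smooth strongly pseudoconvex fibres, Wang (Theorem 2.2 in \cite{Wang14}, see also \cite{Wang17}) found the identity behind this fact. It expresses the complex Hessian in $t$ of the full kernel $K^t(\zeta,\bar\eta)$ as the sum of a first order term, a boundary term and a harmonic term.

His proof consists of a calculation with Lie derivatives and two analytic steps. The first step is the smoothness of the kernels up to the boundary of the family. It is taken from Hamilton \cite{Hamilton79} and rests on the subelliptic theory of the $\dbar$-Neumann problem with parameters. The second step computes the norm of the minimal solution of a $\dbar$-equation by means of the Green operator of a complete K\"ahler metric.

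We keep the calculation and replace both analytic steps by one observation. The harmonic projection is the difference of the projections onto closed forms and onto limits of exact forms, and these two spaces are unaffected by a bounded change of the metric. The Bergman kernel is the harmonic projection of a test form, so it can be differentiated in $L^2$ along flows which distort the complete metric boundedly. We shall show that every partial derivative of the kernel arises from such flows. The same two spaces then give the harmonic term, and no equation has to be solved. Apart from calculus and the Sobolev lemma, we only quote the two textbook facts (H1) and (H2) in Section 4.1.

\section{Basic notions and results}

Let $\B\subset\C^m_t$ be the unit ball and let $D\subset\B\times\C^n_\mu$ be the total space of a smooth family $\{D_t\}$ of smoothly bounded strongly pseudoconvex domains. That is, the closure $[D]$ of $D$ in $\B\times\C^n$ is proper over $\B$, and $D$ has a defining function $\rho$, smooth near $[D]$, whose restriction to each fibre is a defining function of $D_t$, strictly plurisubharmonic on $\overline{D_t}$. We do not assume that $D$ is pseudoconvex. Subscripts $j,k$ on $\rho$, $\psi$ and $K$ denote derivatives in $t$, and subscripts $\alpha,\beta$ denote derivatives in $\mu$. The operators $d^t,\partial^t,\dbar^t$ act along the fibres, and $\delta_X$ is contraction with $X$.

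For $n$-forms on $D_t$, consider the Hermitian pairing
\[
Q(a,a'):=i^{n^2}\int_{D_t}a\wedge\overline{a'}.
\]
Let $\mathcal H_t$ be the Hilbert space of holomorphic $(n,0)$-forms with $Q(a,a)<\infty$, and let $K^t$ be its reproducing kernel. With $d\mu=d\mu^1\wedge\dots\wedge d\mu^n$, put
\[
u_\eta:=K^t(\mu,\bar\eta)\,d\mu,\qquad u_{\eta,\bar k}:=K^t_{\bar k}(\mu,\bar\eta)\,d\mu .
\]
Thus $Q(f\,d\mu,u_\eta)=f(\eta)$ for every $f\,d\mu\in\mathcal H_t$.

Put $\psi=-\log(-\rho)$, $\theta=\partial^t\psi$ and $\omega^t=i\partial^t\dbar^t\psi$. The Riemannian metric of the K\"ahler form $\omega^t$ is
\begin{equation}\label{eq:metric}
g^t=2\,\theta\bar\theta+e^\psi\ell,\qquad \ell:=2\sum\rho_{\alpha\bar\beta}\,d\mu^\alpha d\bar\mu^\beta .
\end{equation}
It is complete, because the exhaustion function $\psi$ has bounded differential $\theta+\bar\theta$. We write $\ip{\cdot}{\cdot}$ for its $L^2$ product, which equals $Q$ on $(n,0)$-forms. Following Wang, we use the horizontal lifts
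\[
V_j=\frac{\partial}{\partial t^j}-\sum v_j^\alpha\frac{\partial}{\partial\mu^\alpha},\qquad
v_j^\alpha=\sum\psi_{j\bar\beta}\psi^{\bar\beta\alpha}.
\]

If a vector field $X$ on $D$ has constant components in the $t$ directions, then the Lie derivative $L_X$ annihilates $dt^j$ and $d\bar t^j$. Hence it acts on smooth families of forms on the fibres, and we always understand it in this sense. It is a derivation, it commutes with $d^t$, and $[L_X,L_Y]=L_{[X,Y]}$. Put $L_j=L_{V_j}$ and $L_{\bar k}=L_{\overline{V_k}}$. We shall first prove:

\begin{lemma}\label{le:stability}
Fix $\eta\in\C^n$ and put $U=\{t\in\B:\eta\in D_t\}$. Then $(t,\mu)\mapsto K^t(\mu,\bar\eta)$ is smooth on $[D]\cap(U\times\C^n)$. Moreover, $L_ju_\eta$ is square integrable on $(D_t,\omega^t)$ for every $t\in U$.
\end{lemma}

The smoothness assertion is known. For a single domain it is due to Kerzman \cite{Kerzman72}, and for families it follows from \cite{Hamilton79} (see also \cite{GK82}). The recent treatments of parameter dependence in \cite{GGZ23} and \cite{Upa26} also go through the $\dbar$-Neumann operator. Our proof uses the following vector fields instead.

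\begin{kl}
Let $\xi$ be a complex vector field on $\C^{m+n}$ with constant coefficients, of any type. There is a unique vector field
\[
W_\xi=\xi+\sum w^\beta\frac{\partial}{\partial\bar\mu^\beta}
\]
on $D$ such that $W_\xi\psi_\alpha=0$ for all $\alpha$. Both $W_\xi$ and $W_\xi\psi$ extend smoothly to $[D]$, and $W_\xi$ is tangent to the boundary.
\end{kl}

For $\xi=\partial/\partial\bar t^j$ we have $W_\xi=\overline{V_j}$, and the tangency is then the Key Lemma of \cite{Wang14}. In particular,
\[
b_{j\bar k}(\rho):=\frac{\langle V_j,V_k\rangle_{i\partial\dbar\rho}}{|\partial\rho|}
\]
is well defined on $\partial D_t$. Here the numerator is the complex Hessian of $\rho$ in all the variables $(t,\mu)$, evaluated on $V_j$ and $\overline{V_k}$, and $|\partial\rho|^2=\sum|\rho_\alpha|^2$. The surface measure on $\partial D_t$ which corresponds to the normalization of $Q$ is
\[
d\sigma:=\delta_\nu\big(i^{n^2}d\mu\wedge\overline{d\mu}\big),\qquad
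\nu:=\frac1{|\partial\rho|}\sum\rho_{\bar\alpha}\frac{\partial}{\partial\mu^\alpha}.
\]
It is $2^{n-1}$ times the Euclidean area.

Since $L_jd\mu^\alpha=-d^tv_j^\alpha$, the form $L_ju_\eta$ has components of bidegrees $(n,0)$ and $(n-1,1)$ only. The second component is the contraction of $u_\eta$ with the Kodaira--Spencer form,
\[
\delta_{\dbar^tV_j}u_\eta=-\sum\dbar^tv_j^\alpha\wedge\delta_{\partial/\partial\mu^\alpha}u_\eta .
\]
It is square integrable by Lemma~\ref{le:stability}. Let $h_{j,\eta}$ be its harmonic part, that is, its orthogonal projection onto the $L^2$ kernel of the $\partial^t$-Laplacian $\square'$ of $\omega^t$. (In \cite{Wang14}, $u_\eta$ and $h_{j,\eta}$ are written $\cdot\bar\eta$ and ${}_j\bar\eta$.) We can now state the formula.

\begin{theorem}[Wang]\label{th:main}
For all $t\in\B$, $\zeta,\eta\in D_t$ and $1\le j,k\le m$,
\begin{equation}\label{eq:main}
\begin{split}
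K^t_{j\bar k}(\zeta,\bar\eta)
={}&\ip{u_{\eta,\bar k}}{u_{\zeta,\bar j}}
+\int_{\partial D_t}b_{j\bar k}(\rho)\,K^t(\mu,\bar\eta)\overline{K^t(\mu,\bar\zeta)}\,d\sigma\\
&+\ip{h_{j,\eta}}{h_{k,\zeta}}.
\end{split}
\end{equation}
\end{theorem}

It implies Nakano semi-positivity of $\{\mathcal H_t\}$ in the sense of \cite{Wang14}:

\begin{corollary}[Wang]\label{co:nakano}
Suppose that $D$ is pseudoconvex. Then for all $\eta_1,\dots,\eta_r\in D_t$ and all $c^{jp}\in\C$,
\begin{equation}\label{eq:nakano}
\sum c^{jp}\overline{c^{kq}}\Big(K^t_{j\bar k}(\eta_q,\bar\eta_p)-\ip{u_{\eta_p,\bar k}}{u_{\eta_q,\bar j}}\Big)\ge0 .
\end{equation}
\end{corollary}

We do not revisit the weighted inequalities of \cite{Wang14} or its application to holomorphic motions.

Several ideas below come from earlier work. The identity \eqref{eq:three} and the use of Stokes' formula for its middle term are Wang's. They build on the horizontal lifts of Siu \cite{Siu86} and Schumacher \cite{Sch12}, and on Berndtsson's formula for compact fibres \cite{Bern11}. Our treatment of the last term is an $L^2$ version of the cohomological argument behind Griffiths' curvature formula \cite{Griffiths70}.

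As for Lemma~\ref{le:stability}, the quasi-isometry invariance of reduced $L^2$ cohomology is classical. Flows of automorphisms, and tangential fields acting on holomorphic functions as prescribed derivatives, are familiar tools for the Bergman projection (see \cite{Barrett82} and \cite{BS99}). The geometry behind Lemma~\ref{le:metric} is the relation between $\omega^t$ and the contact structure of the boundary (see \cite{EMM91} and \cite{LTW07}). A Hilbert space proof of smooth dependence, for a fixed domain with varying weights, is in \cite{Nguyen23}. The step we believe to be new is to combine the fields $W_\xi$ with the harmonic projection, so as to reach moving domains and boundary regularity.

\section{Variation of fibre integrals and fibre metrics}

In this section we construct the flows and follow $Q$ and $g^t$ along them.

\begin{proof}[Proof of Key Lemma]
Write $W=W_\xi$, and treat $\lambda=W\psi$ as an extra unknown, defined by $W\rho+\lambda\rho=0$. Since $\psi_\alpha=e^\psi\rho_\alpha$, the condition $W\psi_\alpha=0$ reads $W\rho_\alpha+\lambda\rho_\alpha=0$. So we have to solve the linear system
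\[
\sum_\beta\rho_{\alpha\bar\beta}w^\beta+\rho_\alpha\lambda=-\xi\rho_\alpha,\qquad
\sum_\beta\rho_{\bar\beta}w^\beta+\rho\lambda=-\xi\rho .
\]
Its determinant
\[
\det(\rho_{\alpha\bar\beta})\Big(\rho-\sum\rho^{\bar\beta\alpha}\rho_\alpha\rho_{\bar\beta}\Big)
\]
is negative on all of $[D]$. By Cramer's rule the solution is unique and smooth near $[D]$. Finally, $W\rho=-\lambda\rho$ vanishes on the boundary.
\end{proof}

The functions $W_\xi\mu^\alpha$ are constant, so $L_{W_\xi}d\mu^\alpha=0$. Therefore
\begin{equation}\label{eq:W}
L_{W_\xi}\theta=0,\qquad L_{W_\xi}(f\,d\mu)=(\xi f)\,d\mu
\end{equation}
for every smooth $f$ which is holomorphic on the fibres. Note that $\xi f$ is again holomorphic on the fibres.

Consider the real fields $X_\xi:=W_\xi+\overline{W_\xi}$. As $W_\xi$ is $\C$-linear in $\xi$,
\begin{equation}\label{eq:span}
2W_\xi=X_\xi-iX_{i\xi},\qquad 2\overline{W_\xi}=X_\xi+iX_{i\xi}.
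\end{equation}
Each $X=X_\xi$ is tangent to the boundary and projects to a constant field on $\B$. So for small $s$ its flow $e^{sX}$ maps $\overline{D_t}$ diffeomorphically onto a closed fibre. Let $\Omega$ be a family of top degree forms, smooth on $[D]$. Differentiating
\[
\int_{e^{sX}(D_t)}\Omega=\int_{D_t}(e^{sX})^*\Omega
\]
at $s=0$, we see that the derivative of $\int_{D_t}\Omega$ along the projection of $X$ is $\int_{D_t}L_X\Omega$. By \eqref{eq:span}, this applies to $V_j$ and $\overline{V_k}$ as well. Thus, for families of $n$-forms $a,a'$ which are smooth up to the boundary,
\begin{equation}\label{eq:Leibniz}
\begin{split}
\frac{\partial}{\partial t^j}Q(a,a')&=Q(L_ja,a')+Q(a,L_{\bar j}a'),\\
\frac{\partial}{\partial\bar t^k}Q(a,a')&=Q(L_{\bar k}a,a')+Q(a,L_ka').
\end{split}
\end{equation}

Now fix $t_0\in\B$ and any fields $X_1,\dots,X_N$ of the form $X_\xi$. For small $s\in\R^N$ put
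\begin{equation}\label{eq:Phi}
\Phi_s:=e^{s_1X_1}\circ\dots\circ e^{s_NX_N}:\ \overline{D_{t_0}}\to\overline{D_{t(s)}},\qquad
g_s:=\Phi_s^*g^{t(s)} .
\end{equation}

\begin{lemma}\label{le:metric}
For $s$ in a small ball about $0$, each derivative $\partial_s^Ig_s$ has $g_0$-norm bounded uniformly on $D_{t_0}$ and in $s$, and $g_0/2\le g_s\le2g_0$.
\end{lemma}

\begin{proof}
Let $X=W+\overline W$ with $W=W_\xi$. By \eqref{eq:W} we have $L_W\theta=0$ and $L_{\overline W}\bar\theta=0$. Since $\theta=d^t\psi-\bar\theta$, we get
\[
L_X\theta=d^t(\overline{W\psi}),\qquad X\psi=2\operatorname{Re}W\psi .
\]
By the Key Lemma, both are smooth on $[D]$. Integrating along the flow, we find that $(e^{sX})^*\theta-\theta$ and $(e^{sX})^*\psi-\psi$ are smooth up to the boundary, jointly with $s$. This property passes to compositions, because
\[
(F\circ G)^*\theta-\theta=G^*(F^*\theta-\theta)+(G^*\theta-\theta),
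\]
and likewise for $\psi$. So \eqref{eq:metric} gives
\[
g_s=2(\theta+\gamma_s)\overline{(\theta+\gamma_s)}+e^\psi\ell_s,
\]
where $\gamma_s=\Phi_s^*\theta-\theta$ and $\ell_s=e^{\Phi_s^*\psi-\psi}\,\Phi_s^*\ell$ are smooth on $\overline{D_{t_0}}$, jointly with $s$.

Recall that $g_0=2\theta\bar\theta+e^\psi\ell$, where $\ell$ is positive definite on $\overline{D_{t_0}}$ and $e^\psi$ has a positive lower bound. Hence $\theta$, $\partial_s^I\gamma_s$ and $e^\psi\partial_s^I\ell_s$ all have bounded $g_0$-norm. This proves the first assertion. The second follows from the case $|I|=1$ after shrinking the ball.
\end{proof}

\section{Variation of Bergman kernels}

We now prove Lemma~\ref{le:stability}, Theorem~\ref{th:main} and Corollary~\ref{co:nakano}.

\subsection{The harmonic projection}

Give a fibre any Riemannian metric, and let $E$ be the space of complex $L^2$ forms on it. Let $Z\subset E$ be the closed subspace of forms which are $d$-closed as currents. Let $B\subset Z$ be the closure of the differentials of smooth forms with compact support. The closed and coclosed forms make up $Z\cap B^\perp$, so the orthogonal projection onto them is
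\begin{equation}\label{eq:H}
H=P_Z-P_B,
\end{equation}
where $P_F$ is the orthogonal projection onto $F$. The pairing $Q$ is continuous on $L^2$ forms of degree $n$. By the definition of a closed current, it vanishes when one argument is in $Z$ and the other is in $B$. Since $a-Ha\in B$ for $a\in Z$, we obtain
\begin{equation}\label{eq:QH}
Q(a,a')=Q(Ha,Ha')\qquad\text{for all $n$-forms }a,a'\in Z.
\end{equation}

For a complete K\"ahler metric $\omega$ we use two standard facts (see Chapters VI and VIII of \cite{Demailly}, or Section 1 of \cite{Gromov91}).

\begin{itemize}
\item[(H1)] An $L^2$ form is closed and coclosed if and only if it is annihilated by the Laplacian $\Delta=2\square'=2\square''$. The Laplacian commutes with the projections onto bidegrees, with $\omega\wedge\cdot$, and with the adjoint of $\omega\wedge\cdot$.
\item[(H2)] We have $\ip{\cdot}{\cdot}=Q$ on $(n,0)$-forms, and $\ip{\cdot}{\cdot}=-Q$ on those $(n-1,1)$-forms $a$ which are primitive, that is, $\omega\wedge a=0$.
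\end{itemize}

The bidegree projections and $\omega\wedge\cdot$ are bounded on $E$. By (H1), they and their adjoints preserve the range of $H$. Hence \emph{$H$ preserves bidegree and commutes with $\omega\wedge\cdot$}. Also by (H1), the harmonic $L^2$ forms of bidegree $(n,0)$ are the holomorphic ones. So on $(n,0)$-forms, $H$ is the Bergman projection.

\subsection{Stability of the kernels}

Let $\Phi_s$ and $g_s$ be as in \eqref{eq:Phi}. By Lemma~\ref{le:metric}, the spaces $E$, $Z$ and $B$ of $(D_{t_0},g_s)$ do not depend on $s$. Only the inner product does.

\begin{lemma}\label{le:H}
Near $s=0$, the harmonic projection $H_s$ of $g_s$ is a smooth function of $s$ in the operator norm of $E$.
\end{lemma}

\begin{proof}
Write $\ip{a}{a'}_{g_s}=\ip{A_sa}{a'}_{g_0}$, where $A_s$ acts pointwise and $A_0$ is the identity. In a $g_0$-orthonormal frame, $A_s$ is a fixed smooth function of the positive definite matrix of $g_s$. By Lemma~\ref{le:metric}, each of its $s$-derivatives is uniformly bounded. Taylor's formula then shows that $s\mapsto A_s$ is smooth in operator norm.

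Let $F$ be $Z$ or $B$, and let $P$ be the $g_0$-orthogonal projection onto $F$. The $g_s$-orthogonal projection of $a$ is the element $f\in F$ with $PA_s(a-f)=0$. For small $s$ the operator $PA_s|_F$ is close to the identity of $F$, so
\[
f=(PA_s|_F)^{-1}PA_s\,a .
\]
This operator is smooth in $s$, and the lemma follows from \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:stability}]
Fix $t_0\in U$. Take a real radial test function $\chi$ with small support and $i^{n^2}\int\chi\,d\mu\wedge\overline{d\mu}=1$, and put $\chi_\eta=\chi(\mu-\eta)\,d\mu$. For $t$ near $t_0$, the mean value property gives $Q(f\,d\mu,\chi_\eta)=f(\eta)$ on $\mathcal H_t$. Hence $u_\eta=H\chi_\eta$ on $(D_t,\omega^t)$. Since $\Phi_s$ is an isometry from $g_s$ to $g^{t(s)}$,
\[
\Phi_s^*u_\eta=H_s(\Phi_s^*\chi_\eta).
\]
The forms $\Phi_s^*\chi_\eta$ are jointly smooth and are supported in a fixed compact subset of $D_{t_0}$. So Lemma~\ref{le:H} shows that, for every choice of the fields in \eqref{eq:Phi},
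\begin{equation}\label{eq:smooth}
s\mapsto\Phi_s^*u_\eta\in E\quad\text{is smooth near }s=0.
\end{equation}

First choose the $2m$ fields $X_\xi$ with $\xi=\partial/\partial t^j$ and $\xi=i\,\partial/\partial t^j$. They lift the real coordinate fields of $\B$, so we may use $t$ as the parameter. Call the resulting maps $\Psi_t:\overline{D_{t_0}}\to\overline{D_t}$. Given $\zeta_0\in D_{t_0}$, take the support of $\chi$ small enough. By \eqref{eq:smooth},
\[
K^t(\zeta,\bar\eta)=Q(u_\eta,\chi_\zeta)=Q(\Psi_t^*u_\eta,\Psi_t^*\chi_\zeta)
\]
is smooth in $(t,\zeta)$ near $(t_0,\zeta_0)$. Thus the kernel is smooth on the open set $D\cap(U\times\C^n)$, and the Lie derivatives of $u_\eta$ are defined there.

Next apply \eqref{eq:smooth} to $\Phi_{s,t}=e^{s_1X_1}\circ\dots\circ e^{s_rX_r}\circ\Psi_t$, where $X_1,\dots,X_r$ are arbitrary fields of the form $X_\xi$. Pointwise we have
\[
\frac{\partial^r}{\partial s_1\cdots\partial s_r}\Big|_{s=0}\Phi_{s,t}^*u_\eta
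=\Psi_t^*\big(L_{X_r}\cdots L_{X_1}u_\eta\big).
\]
Pointwise derivatives and derivatives in $E$ agree, being limits of the same difference quotients. Since $\Psi_t^*g^t$ is uniformly equivalent to $g^{t_0}$, the $L^2$ norm of $L_{X_r}\cdots L_{X_1}u_\eta$ on $(D_t,\omega^t)$ is bounded for $t$ near $t_0$. As $t_0$ is arbitrary, it is bounded on compact subsets of $U$.

By \eqref{eq:span}, the same holds with fields $W_\xi$ or $\overline{W_\xi}$ in place of the $X_\xi$. In particular $L_ju_\eta$ is square integrable. Moreover, by \eqref{eq:W},
\[
L_{W_{\xi_r}}\cdots L_{W_{\xi_1}}u_\eta=\big(\xi_r\cdots\xi_1K^t(\mu,\bar\eta)\big)\,d\mu ,
\]
and the norm of an $(n,0)$-form is a constant times the Euclidean $L^2$ norm of its coefficient. So every partial derivative of $K^t(\mu,\bar\eta)$ in $(t,\bar t,\mu,\bar\mu)$ is square integrable on $D\cap(U'\times\C^n)$, for every open $U'\Subset U$. The Sobolev lemma, applied near each point of the smooth hypersurface $\{\rho=0\}$, completes the proof.
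\end{proof}

\subsection{The second order variational formula}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{le:stability}, we may apply \eqref{eq:Leibniz} to the kernels and to their Lie derivatives. By \eqref{eq:W}, $L_{\bar k}u_\eta=u_{\eta,\bar k}\in\mathcal H_t$. The reproducing property and Hermitian symmetry give
\begin{equation}\label{eq:first}
Q(L_{\bar k}u_\eta,u_\zeta)=K^t_{\bar k}(\zeta,\bar\eta),\qquad
Q(u_\eta,L_{\bar j}u_\zeta)=K^t_j(\zeta,\bar\eta).
\end{equation}
Comparing the second identity with the $t^j$-derivative of $Q(u_\eta,u_\zeta)=K^t(\zeta,\bar\eta)$, we get
\begin{equation}\label{eq:orth}
Q(L_ju_\eta,u_\zeta)=0\qquad\text{for all }\zeta,\eta\in D_t.
\end{equation}
Differentiate the first identity of \eqref{eq:first} in $t^j$, and subtract the $\bar t^k$-derivative of \eqref{eq:orth}. With $Y=[V_j,\overline{V_k}]$, the result is
\begin{equation}\label{eq:three}
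K^t_{j\bar k}(\zeta,\bar\eta)=\ip{u_{\eta,\bar k}}{u_{\zeta,\bar j}}+Q(L_Yu_\eta,u_\zeta)-Q(L_ju_\eta,L_ku_\zeta).
\end{equation}

\emph{The boundary term.} The field $Y$ is tangent to the fibres, and its $(1,0)$-part is $Y'=\sum(\overline{V_k}v_j^\alpha)\,\partial/\partial\mu^\alpha$. The function $V_j\rho$ vanishes on the boundary, and $\overline{V_k}$ is tangent to the boundary. Hence on $\partial D_t$,
\[
0=\overline{V_k}(V_j\rho)=\langle V_j,V_k\rangle_{i\partial\dbar\rho}-Y'\rho .
\]
Since $\nu\rho=|\partial\rho|$, this says that $Y'-b_{j\bar k}(\rho)\nu$ is tangent to $\partial D_t$. The forms $u_\eta$ and $u_\zeta$ are closed of bidegree $(n,0)$. Thus $L_Yu_\eta=d^t\delta_{Y'}u_\eta$, and Stokes' formula gives
\[
Q(L_Yu_\eta,u_\zeta)=\int_{\partial D_t}\delta_{Y'}\big(i^{n^2}u_\eta\wedge\overline{u_\zeta}\big)
=\int_{\partial D_t}b_{j\bar k}(\rho)\,K^t(\mu,\bar\eta)\overline{K^t(\mu,\bar\zeta)}\,d\sigma .
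\]

\emph{The harmonic term.} The form $L_ju_\eta$ is closed because $u_\eta$ is, so it lies in $Z$ by Lemma~\ref{le:stability}. By \eqref{eq:orth}, the Bergman projection of its $(n,0)$-part vanishes at every point. Therefore
\[
H(L_ju_\eta)=H\big(\delta_{\dbar^tV_j}u_\eta\big)=h_{j,\eta},
\]
which has bidegree $(n-1,1)$. By \eqref{eq:W} we have $L_j\bar\theta=0$, and hence $L_j\omega^t=iL_jd^t\bar\theta=0$. Applying $L_j$ to $\omega^t\wedge u_\eta=0$, we see that $L_ju_\eta$ is primitive. So is $h_{j,\eta}$, since $H$ commutes with $\omega^t\wedge\cdot$. Now \eqref{eq:QH} and (H2) give
\[
-Q(L_ju_\eta,L_ku_\zeta)=-Q(h_{j,\eta},h_{k,\zeta})=\ip{h_{j,\eta}}{h_{k,\zeta}}.
\]
Substituting both terms into \eqref{eq:three}, we obtain \eqref{eq:main}.
\end{proof}

\subsection{Positivity of the curvature}

\begin{proof}[Proof of Corollary~\ref{co:nakano}]
Put $f^j=\sum_pc^{jp}K^t(\mu,\bar\eta_p)$. By Theorem~\ref{th:main}, the left side of \eqref{eq:nakano} equals
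\[
\int_{\partial D_t}\sum b_{j\bar k}(\rho)f^j\overline{f^k}\,d\sigma+\Big\|\sum c^{jp}h_{j,\eta_p}\Big\|^2 .
\]
The integrand is the Levi form of $\rho$ on the complex tangent vector $\sum f^jV_j$, divided by $|\partial\rho|$. It is nonnegative because $D$ is pseudoconvex.
\end{proof}

\end{document}
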